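# A direct proof that hierarchically hyperbolic groups have largest acylindrical actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Behrstock and Durham proved that every hierarchically hyperbolic group has a largest acylindrical action on a hyperbolic space. We give a short proof that works inside the given hierarchical structure. From the theory of hierarchically hyperbolic spaces it uses only the axioms and the existence of medians and product regions. Hyperbolicity, acylindricity and maximality of the action are each proved directly.

## 1. Introduction

Hyperbolic spaces are geodesic, and actions are isometric. An action of $G$ on $Z$ is *acylindrical* if for every $\epsilon$ there are $R,N$ such that, whenever $d_Z(z,z')\ge R$, at most $N$ elements of $G$ move both $z$ and $z'$ by at most $\epsilon$.

For generating sets $X,Y$ of $G$, write $X\preceq Y$ if $\sup_{s\in Y}|s|_X<\infty$. Let $\mathcal{AH}(G)$ be the poset of equivalence classes of those $X$ for which the Cayley graph $\Gamma(G,X)$ is hyperbolic and the action on it is acylindrical [ABO]. A *largest acylindrical action* is a greatest element of $\mathcal{AH}(G)$. An acylindrical action on a hyperbolic space is *universal* if every element that is loxodromic in some such action is loxodromic in this one.

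Let $G$ be a hierarchically hyperbolic group (HHG) with finite generating set $F$. Call a domain *unbounded* if $G$ has unbounded projection to it. Call it *wide* if it is unbounded and orthogonal to an unbounded domain. Write $P_U\subseteq G$ for the standard product region of $U$, and put
$$Y=F\cup\{x^{-1}y:\ x,y\in P_U\text{ for some wide }U\},\qquad \widehat G=\Gamma(G,Y).$$

**Theorem.** *For every hierarchically hyperbolic group $G$:*

* *(a) $\widehat G$ is hyperbolic;*
* *(b) the action of $G$ on $\widehat G$ is acylindrical;*
* *(c) if $G$ acts acylindrically on a hyperbolic space $Z$ and $o\in Z$, then $\sup_{s\in Y}d_Z(o,so)<\infty$.*

*Hence $G\curvearrowright\widehat G$ is a largest acylindrical action, and it is universal.*

The last sentence follows at once from (a)–(c). For $Z=\Gamma(G,X)$, part (c) says that $X\preceq Y$. In general it says that the orbit map to $Z$ is Lipschitz for the metric of $\widehat G$, so an element loxodromic on $Z$ is loxodromic on $\widehat G$.

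### Previous work

The existence of a largest action, and the idea of obtaining it by coning off products, are due to Abbott, Behrstock and Durham [ABD, Theorems A and 5.1]. Abbott, Balasubramanya and Osin [ABO] treated several classes, including mapping class groups, right-angled Artin groups and many 3-manifold groups.

I know of no proof for all HHGs other than that of [ABD]. It replaces the given structure by a new one, a procedure studied further in [ABR]. Largest acylindrical actions have since been found for free-by-cyclic groups [KP] and Coxeter groups [CCT], using features of those groups. The general constructions in [PZ, Zb] address the related problem of detecting contracting directions.

### What is new

The contribution of this paper is the proof. The two arguments compare as follows.

| Step | In [ABD] | Here |
|---|---|---|
| Hyperbolicity | Factored spaces [BHS3] and the rank-one criterion [BHS4, Corollary 2.16] | A covering argument and a four-point argument (§§3–4) |
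| Acylindricity | Verify the axioms for a new structure, restore containers by the Berlyne–Russell appendix, then apply [BHS1, Theorem K] | A direct count (§5) |
| Maximality | A criterion from [ABO], together with [Os, Theorems 1.1 and 1.4] and [Si] | Two counting lemmas and [Os, Theorem 1.1] (§6) |

We use no result of [ABD], no distance formula and no hierarchy paths. We also do not use acylindricity of the action on the original top-level space. Finiteness of the number of orbits of domains enters only through (H6) below. So the theorem holds for any proper cobounded action by automorphisms on a hierarchically hyperbolic space with the bounded domain dichotomy.

Several ideas have antecedents. Lemma 1 is a form of the "passing up" lemma of [BHS2]. Lemma 3 plays the role of the uniqueness axiom for factored spaces in [BHS3]. Section 4 follows the principle that rank-one coarse median spaces are hyperbolic [Bo1]. The two cases in §5 are modelled on [BHS1, Theorem 14.3]. Lemma 6 is in the spirit of Sisto's use of geometric separation [Si].

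## 2. What we use

We use the definition of an HHG from [BHS2, §1], as does [ABD]. We may take the underlying space to be $G$ with its word metric $d$ for $F$. We may also assume that the projections $\pi_U$ and the bounded sets $\rho^U_V$ are exactly equivariant [DHS, §2.1]. Write $|g|=d(1,g)$.

The set of domains has a partial order $\sqsubseteq$ with a greatest element $S$ and chains of bounded length. It also has a symmetric orthogonality relation. Orthogonal domains are incomparable, and $V\sqsubseteq U\perp W$ implies $V\perp W$. Both relations are $G$-invariant. Domains that are neither comparable nor orthogonal are *transverse*.

Say that $V$ **sees** $U$ if $U\sqsubsetneq V$ or $U$ is transverse to $V$. These are the cases in which $\rho^U_V$ is a bounded subset of the hyperbolic space $\mathcal CV$. Thus $V$ fails to see $U$ exactly when $V\sqsubseteq U$ or $V\perp U$. Of two distinct non-orthogonal domains, at least one sees the other.

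Choose a point $1_U\in\pi_U(1)$ for each $U$, and set $x_U=x\cdot 1_{x^{-1}U}\in\pi_U(x)$. Let $d_U(x,y)$ be the distance from $x_U$ to $y_U$, and let $[x,y]_U$ denote any geodesic between them. For a fixed large $\kappa$, put
$$P_U=\{x\in G:\ x_V\text{ is within }\kappa\text{ of }\rho^U_V\text{ whenever }V\text{ sees }U\}.$$
Then $d_{gU}(gx,gy)=d_U(x,y)$ and $gP_U=P_{gU}$.

There are a constant $E\ge1$ and a function $\theta:[0,\infty)\to\mathbb N$ such that the following hold for all domains and all points of $G$.

* **(H1)** Triangles in $\mathcal CU$ are $E$-slim, and $d_U(x,y)\le E\,d(x,y)$.
* **(H2)** If $d_U(x,y)\le K$ for all $U$, then $d(x,y)\le\theta(K)$.
* **(H3)** Given $W,x,y$, there is a list of at most $E\,d_W(x,y)+E$ domains properly nested in $W$ such that every $U\sqsubsetneq W$ with $d_U(x,y)>E$ is nested in one of them.
* **(H4)** Suppose $V$ sees $U$. Then $d_V(z,z')\le E$ for all $z,z'\in P_U$. If moreover $d_U(x,y)>E$, then $z_V$ is within $E$ of $[x,y]_V$ for every $z\in P_U$.
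* **(H5)** If $U\perp V$, then $P_U\cap P_V\ne\emptyset$.
* **(H6)** If $d_U(x,y)>E$ for some $x,y$, then $U$ is unbounded.
* **(H7)** There is a point $x*_Uy\in P_U$ with $d_V(x*_Uy,x)\le E$ for all $V\sqsubseteq U$, and $d_V(x*_Uy,y)\le E$ for all $V\perp U$.
* **(H8)** There are sets $I(x,y)=I(y,x)\subseteq G$, containing $x,y$ and connected in $\Gamma(G,F)$, such that $p_U$ is within $E$ of $[x,y]_U$ for all $p\in I(x,y)$ and all $U$. Moreover $I(x,y)\cap I(y,z)\cap I(z,x)\ne\emptyset$.

*Sources.* (H1), (H2), (H3) and (H5) come from the projection, uniqueness, large links and partial realization axioms. (H6) holds because there are finitely many orbits of domains.

The first part of (H4) follows from the definition of $P_U$. For the second, we need $\rho^U_V$ to be uniformly close to $[x,y]_V$. If $U\sqsubsetneq V$, this is bounded geodesic image combined with consistency. If $U,V$ are transverse, one of $x_U,y_U$ is far from $\rho^V_U$, so consistency puts $x_V$ or $y_V$ close to $\rho^U_V$.

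(H7) and (H8) come from the realization theorem [BHS2, Theorem 3.1]. The first is [BHS2, Construction 5.10]. For the second, any $x,y,z$ have a median $m(x,y,z)\in G$, whose projection to each $\mathcal CU$ is uniformly close to all three sides of the triangle $x_Uy_Uz_U$ [BHS2, proof of Theorem 7.3]. Choose $m$ symmetric, with $m(x,x,y)=x$. By (H1) and (H2), the maps $z\mapsto m(x,y,z)$ are $\lambda$-Lipschitz for a uniform integer $\lambda$. Let $I(x,y)$ be the $\lambda$-neighbourhood of $m(x,y,G)$, and enlarge $E$.

We record some immediate consequences. By (H7), each $P_U$ is nonempty, and we may choose $x*_Ux=x$ for $x\in P_U$. Moving $x$ or $y$ by one edge moves each projection of $x*_Uy$ by at most $3E$. Hence $*_U$ is $L$-Lipschitz in each variable, where $L=\theta(3E)$. By (H8),
$$d_U(p,q)\le d_U(x,y)+2E\qquad\text{for all }p,q\in I(x,y).\tag{1}$$

Besides elementary hyperbolic geometry, we need two general results.

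**Bowditch's criterion** [Bo2, Proposition 3.1]. *Suppose each pair of vertices $x,y$ of a connected graph is assigned a connected subgraph $\mathcal L(x,y)$ containing them. Suppose that, for some $\eta$, the set $\mathcal L(x,y)$ has diameter at most $\eta$ whenever $x,y$ are equal or adjacent, and always lies in the $\eta$-neighbourhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$. Then the graph is hyperbolic, and $\mathcal L(x,y)$ is uniformly Hausdorff close to every geodesic from $x$ to $y$.*

**Osin's theorem** [Os, Theorem 1.1]. *A group acting acylindrically with unbounded orbits on a hyperbolic space contains a loxodromic element.*

## 3. Distances in $\widehat G$

Write $\hat d$ for the metric of $\widehat G$. Distinct $x,y\in G$ are adjacent in $\widehat G$ exactly when $d(x,y)=1$ or both lie in $P_U$ for some wide $U$. Note that an unbounded domain nested in, or orthogonal to, a wide domain is itself wide.

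**Lemma 1.** *For each $K$ there is $\nu(K)$ such that, for all $x,y\in G$, at most $\nu(K)$ domains $U$ satisfy*
$$d_U(x,y)>E\qquad\text{and}\qquad d_V(x,y)\le K\ \text{ for all }V\sqsupsetneq U.$$
*In particular, only finitely many $U$ satisfy $d_U(x,y)>E$.*

*Proof.* Build a rooted tree labelled by domains, with root $S$. A vertex $W$ with $d_W(x,y)\le K$ has as children the at most $EK+E$ domains given by (H3). Other vertices have no children. Chains have bounded length, so the size of the tree is bounded in terms of $K$.

Given $U$ as in the statement, take a deepest vertex $W$ with $U\sqsubseteq W$. If $W\ne U$, then $d_W(x,y)\le K$, so $U$ is nested in a child of $W$, which is impossible. Hence $U$ labels a vertex. For the last assertion, take $K=E\,d(x,y)$. ∎

**Lemma 2.**

* *(i) If $U,V$ are wide and not transverse, then $P_U\cup P_V$ has $\hat d$-diameter at most $3$.*
* *(ii) If $d_V(x,y)>E\,\hat d(x,y)$, then $V$ is wide and $P_V$ lies in the $\hat d$-ball of radius $\hat d(x,y)+2$ about $x$.*

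*Proof.* (i) If $U\perp V$, apply (H5). Otherwise we may assume $V\sqsubseteq U$. Choose an unbounded $W\perp U$. Then $W$ is wide and $W\perp V$, so $P_W$ meets both $P_U$ and $P_V$.

(ii) Some edge $\{a,b\}$ of a $\hat d$-geodesic from $x$ to $y$ has $d_V(a,b)>E$. By (H1) it is not an edge of $\Gamma(G,F)$, so $a,b\in P_U$ for some wide $U$. By (H4), $V$ does not see $U$, so $V\sqsubseteq U$ or $V\perp U$. Since $V$ is unbounded by (H6), it is wide. One of $a,b$ is within $\hat d(x,y)-1$ of $x$, and (i) finishes the proof. ∎

So the projections to non-wide domains are Lipschitz for $\hat d$. Conversely, they control $\hat d$.

**Lemma 3.** *For each $K\ge E$ there is $f(K)$ such that, if $d_V(x,y)\le K$ for every non-wide $V$, then $\hat d(x,y)\le f(K)$.*

*Proof.* Every domain in $\{U:d_U(x,y)>K\}$ is wide. By Lemma 1, this set has at most $\nu(K)$ maximal elements $T_1,\dots,T_m$. Put $r=\theta(K+2E)+1$. We claim that every $p\in I(x,y)$ with $d(p,x)\ge r$ is within $\hat d$-distance $\theta(Er+E)+3$ of some $P_{T_i}$.

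Since $I(x,y)$ is connected, it contains a point $q$ with $d(p,q)=r$. By (H2), some $U$ has $d_U(p,q)>K+2E$. By (1), $d_U(x,y)>K$. So $U$ is wide and is nested in some $T_i$.

Let $p'=p*_Up\in P_U$. If $V$ does not see $U$, then $d_V(p,p')\le E$ by (H7). If $V$ sees $U$, then $p'_V$ is within $E$ of $[p,q]_V$ by (H4), so $d_V(p,p')\le Er+E$. Thus $d(p,p')\le\theta(Er+E)$, and Lemma 2(i) proves the claim.

Therefore $I(x,y)$ is covered by at most $\nu(K)+1$ balls of $\widehat G$ whose radii depend only on $K$. Since $I(x,y)$ is connected, its $\hat d$-diameter is bounded in terms of $K$. ∎

## 4. Hyperbolicity

**Proposition 4.** *The graph $\widehat G$ is hyperbolic, and $I(x,y)$ is uniformly Hausdorff close in $\widehat G$ to every geodesic from $x$ to $y$.*

*Proof.* We apply Bowditch's criterion to the subgraphs spanned by the sets $I(x,y)$. If $\hat d(x,y)\le1$, then Lemma 2(ii), inequality (1) and Lemma 3 show that $I(x,y)$ has diameter at most $f(3E)$.

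Now let $x,y,z\in G$ and $p\in I(x,y)$. By (H8), choose
$$a\in I(x,z)\cap I(p,x)\cap I(p,z),\qquad b\in I(y,z)\cap I(p,y)\cap I(p,z).$$
It suffices to show that $p$ is within $\hat d$-distance $f(5E)$ of $a$ or $b$. Suppose not. By Lemma 3, there are non-wide $U,V$ with $d_U(p,a)>5E$ and $d_V(p,b)>5E$.

Work in $\mathcal CU$, dropping subscripts, and take Gromov products based at $p$. For $u\in[x,z]$ and $v\in[p,y]$ at distance $t$ from each other, the triangle inequality gives
$$d_U(p,a)-2E\le(x|z)\le(x|u)\le(x|v)+t\le(x|y)+t\le E+t.$$
The first step uses that $a$ is within $E$ of both $[p,x]$ and $[p,z]$. The last uses that $p$ is within $E$ of $[x,y]$. So $t>2E$. Arguing likewise in $\mathcal CV$, we obtain
$$\operatorname{dist}\big([x,z]_U,[p,y]_U\big)>2E,\qquad \operatorname{dist}\big([y,z]_V,[p,x]_V\big)>2E.\tag{2}$$

The domains $U,V$ are unbounded and not wide, so they are not orthogonal. They are also distinct: by slimness, $p_U$ is within $2E$ of $[x,z]_U\cup[y,z]_U$, which would contradict (2) if $U=V$. By symmetry we may therefore assume that $U$ sees $V$.

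The second inequality in (2) gives $d_V(x,z)>E$ and $d_V(p,y)>E$. Take $w\in P_V$. By (H4), $w_U$ is within $E$ of both $[x,z]_U$ and $[p,y]_U$. This contradicts the first inequality in (2). ∎

## 5. Acylindricity

Since quadrilaterals in $\widehat G$ are slim, for each $\epsilon$ there is an integer $\epsilon'\ge\epsilon$ with the following property. An isometry that moves two points $x,y$ by at most $\epsilon$ moves every point of a geodesic between them by at most $\epsilon'$. By Proposition 4, we may require the same for every point of $I(x,y)$ when $x,y\in G$.

Every geodesic of length at least $R+2$ contains two vertices at distance $R$. So part (b) follows from the next proposition, applied with $\epsilon'$ in place of $\epsilon$.

**Proposition 5.** *For each integer $\epsilon\ge1$ there are integers $R,N$ such that, whenever $x,y\in G$ and $\hat d(x,y)=R$, the set*
$$A=\{g\in G:\ \hat d(x,gx)\le\epsilon,\ \hat d(y,gy)\le\epsilon\}$$
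*has at most $N$ elements.*

*Proof.* Take $R=2(\epsilon'+2\epsilon+11)$, so that $R\ge6\epsilon+22$. Let $B_s$ be the closed $s$-neighbourhood of $\{x,y\}$ in $\widehat G$. Note that $A=A^{-1}\subseteq A^2$.

Call $V$ *large* if $d_V(x,y)>ER$. Call $V$ *steady* if
$$d_V(x,gx)\le2E\epsilon\quad\text{and}\quad d_V(y,gy)\le2E\epsilon\qquad\text{for all }g\in A^2.$$
By Lemma 2(ii), every large domain is wide. By the same lemma, a domain $V$ that is not steady is wide and has $P_V\subseteq B_{2\epsilon+2}$.

*Case 1: some maximal large domain $U$ has $P_U\not\subseteq B_{2\epsilon+5}$.*

By Lemma 2(i), every domain not transverse to $U$ is steady. We bound the image and the fibres of the map $g\mapsto gU$ on $A$.

For $g\in A$ and $V\sqsupseteq U$, the number $d_{gV}(x,y)=d_V(g^{-1}x,g^{-1}y)$ differs from $d_V(x,y)$ by at most $4E\epsilon$. Hence $d_{gU}(x,y)>E$, while $d_W(x,y)\le2ER$ for all $W\sqsupsetneq gU$. By Lemma 1, there are at most $\nu(2ER)$ possibilities for $gU$.

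Suppose $g,h\in A$ and $gU=hU$. Then $k=h^{-1}g\in A^2$ fixes $U$. Put $q=x*_Ux$, so that $q,kq\in P_U$. If $V$ sees $U$, then $d_V(q,kq)\le E$. Otherwise $V$ is steady and neither $V$ nor $k^{-1}V$ sees $U$, so
$$d_V(q,kq)\le d_V(q,x)+d_V(x,kx)+d_{k^{-1}V}(x,q)\le2E+2E\epsilon.$$
Thus $|q^{-1}kq|\le\theta(2E+2E\epsilon)$. Balls in $(G,d)$ are finite, so the fibres have uniformly bounded size.

*Case 2: there is no such domain.*

By Lemma 2(i), every large $V$ has $P_V\subseteq B_{2\epsilon+8}$. Since $I(x,y)$ is connected, it contains a point $p$ with $\hat d(x,p)=R/2$, and then $\hat d(y,p)\ge R/2$. By the choice of $R$, the $\hat d$-ball of radius $\epsilon'+2$ about $p$ is disjoint from $B_{2\epsilon+8}$.

Let $g\in A$, so that $\hat d(p,gp)\le\epsilon'$. Suppose $d_V(p,gp)>E\epsilon'$. By Lemma 2(ii), $P_V$ lies in that ball, so $V$ is steady and not large. Using (1) in the domains $V$ and $g^{-1}V$,
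$$
\begin{aligned}
d_V(p,gp)&\le d_V(p,x)+d_V(x,gx)+d_V(gx,gp)\\
&\le\big(d_V(x,y)+2E\big)+2E\epsilon+\big(d_V(gx,gy)+2E\big)\\
&\le2ER+6E\epsilon+4E\ \le\ 3ER.
\end{aligned}
$$
Since also $E\epsilon'\le3ER$, we have $d_V(p,gp)\le3ER$ for every $V$. Hence $|p^{-1}gp|\le\theta(3ER)$, which bounds $|A|$. ∎

## 6. Maximality

Fix an acylindrical action of $G$ on a hyperbolic space $Z$, and a point $o\in Z$. The orbit map $(G,d)\to Z$ is Lipschitz.

**Lemma 6.** *If $U$ is wide, then $\operatorname{Stab}(U)$ has bounded orbits in $Z$.*

The idea is that a product contains many disjoint parallel paths, and acylindricity prevents all of them from making fast progress in $Z$.

*Proof.* After translating $U$, assume $1\in P_U$, and write $*$ for $*_U$. Suppose the orbits are unbounded. By Osin's theorem, some $h\in\operatorname{Stab}(U)$ is loxodromic on $Z$. All powers of $h$ lie in $P_U$.

By hyperbolicity there is $c\ge1$ with the following property. If $w,w'\in Z$ have closest-point projections to a geodesic that are at least $c$ apart, then the segment between the projections lies in the $c$-neighbourhood of every geodesic $[w,w']$.

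Let $R\ge c$ and $N$ be acylindricity constants of $Z$ for $\epsilon=2c+2$. Replacing $h$ by a power, assume $d_Z(o,h^no)\ge8Rn$ for all $n\ge0$. Let $Q$ be a union of geodesics $[o,so]$, one for each $s\in G$ with $|s|\le L|h|$. Cover $Q$ by finitely many balls of radius $1$, say $t$ of them.

> (†) For each geodesic segment $\beta$ of length $R$, at most $t^2N$ elements $g\in G$ have $\beta$ in the $c$-neighbourhood of $gQ$.

Indeed, for such $g$, each endpoint of $g^{-1}\beta$ is within $c+1$ of the centre of one of the balls. If $g,g'$ give the same ordered pair of centres, then $g'g^{-1}$ moves both endpoints of $\beta$ by at most $2c+2$. This proves (†).

Put $k=2t^2N+1$ and choose an unbounded $W\perp U$. Choose $a_1,\dots,a_k\in G$ with pairwise $d_U$-distances greater than $2E$. Choose $b_1,\dots,b_k\in G$ with pairwise $d_W$-distances greater than $2E$.

For large $n$, let $v=h^n*1$. One of the geodesics $[o,vo]$ and $[vo,h^no]$ has length at least $4Rn$; call it $\ell$. For $0\le i\le n$ and $1\le j\le k$, set
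$$g_{ij}=\begin{cases}h^i*b_j&\text{if }\ell=[o,vo],\\ (h^na_j)*h^i&\text{if }\ell=[vo,h^no].\end{cases}$$
Since $*$ is $L$-Lipschitz in each variable, $d(g_{ij},g_{i+1,j})\le L|h|$. Since also $1*1=1$ and $h^n*h^n=h^n$, the points $g_{0j}o$ and $g_{nj}o$ are within a distance independent of $n$ of the respective ends of $\ell$. Elements with different indices $j$ are distinct, by (H7) applied in $\mathcal CW$ in the first case and in $\mathcal CU$ in the second. The second case uses that $h$ fixes $U$.

Mark $4n$ segments of length $R$ on $\ell$ with disjoint interiors, and call them blocks. Fix $j$ and project $g_{0j}o,\dots,g_{nj}o$ to $\ell$. At most $n+1$ blocks contain a projection in their interior. The number of blocks not lying between the first and last projections is bounded independently of $n$. Every other block lies between the projections of two consecutive points $g_{ij}o$ and $g_{i+1,j}o$, and hence in the $c$-neighbourhood of $g_{ij}Q$.

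For large $n$, this accounts for at least half of the blocks, for each $j$. So some block arises for at least $k/2>t^2N$ values of $j$. This contradicts (†). ∎

The axioms do not say that $\operatorname{Stab}(U)$ acts coboundedly on $P_U$. The next lemma gives this for $\sqsubseteq$-minimal wide domains, and shows that these domains suffice.

**Lemma 7.** *There is a finite set $\mathfrak M$ of minimal wide domains such that, whenever $U$ is wide and $x\in P_U$, some $V\in\mathfrak M$ satisfies $xV\sqsubseteq U$.*

*Proof.* Consider the wide domains $V$ such that $d_V(1,z)>E$ for some $z$ with $|z|\le\theta(E)+L$. By Lemma 1 there are finitely many. Form $\mathfrak M$ by choosing a minimal wide domain nested in each.

By equivariance we may assume $x=1$. The map $g\mapsto g*_U1$ is $L$-Lipschitz and fixes $1$. Its image is unbounded because $U$ is unbounded. So the image contains a point $z$ with $\theta(E)<|z|\le\theta(E)+L$.

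By (H2), some $V$ has $d_V(1,z)>E$. By (H4), $V$ does not see $U$. By (H7), it is not orthogonal to $U$. Hence $V\sqsubseteq U$. Being unbounded, $V$ is wide, so a member of $\mathfrak M$ is nested in it. ∎

*Proof of part (c).* First let $U$ be a minimal wide domain. By Lemma 7, $x^{-1}U\in\mathfrak M$ for every $x\in P_U$. The domain $x^{-1}U$ determines the coset $\operatorname{Stab}(U)x$, so $P_U$ is a finite union of such cosets. By Lemma 6, $P_Uo$ is bounded. Since $U$ is a translate of a member of $\mathfrak M$, the diameter of $P_Uo$ is at most a constant $D$ independent of $U$. Enlarge $D$ so that $d_Z(o,P_Vo)\le D$ for all $V\in\mathfrak M$.

Now let $U$ be any wide domain, and let $x,y\in P_U$. Lemma 7 gives minimal wide domains $U_x,U_y\sqsubseteq U$ with
$$d_Z(xo,P_{U_x}o)\le D,\qquad d_Z(yo,P_{U_y}o)\le D.$$
Choose a minimal wide domain $W\perp U$. By (H5), $P_W$ meets both $P_{U_x}$ and $P_{U_y}$. Hence $d_Z(xo,yo)\le5D$. Since $F$ is finite, this proves (c) and completes the proof of the theorem. ∎

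## 7. Complements

**A description by subgroups.** The generating set $Y$ is equivalent to
$$Y'=F\cup\bigcup_{V\in\mathfrak M}\operatorname{Stab}(V).$$
Each $\operatorname{Stab}(V)$ preserves the $\hat d$-bounded set $P_V$, so $Y'$ is bounded in $\widehat G$. Conversely, the proof of (c) used only that these stabilizers have bounded orbits in $Z$. It therefore applies to $Z=\Gamma(G,Y')$.

**The examples listed in [ABD, Theorem A].** Hyperbolic groups, mapping class groups of finite-type orientable surfaces, and cubical groups with a factor system are HHGs [BHS1, BHS2]. The last class includes compact special groups and right-angled Artin and Coxeter groups. The theorem applies to all of these directly.

The remaining example is $\pi_1M$, where $M$ is a compact 3-manifold with no Nil or Sol summand. This group need not be an HHG, but it is virtually one, by the argument of [HRSS, §3]. Indeed, by geometrization and [BW, Corollary E], a finite-index subgroup is hyperbolic relative to groups of three kinds:

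* free abelian groups;
* central extensions of non-elementary hyperbolic groups by $\mathbb Z$;
* fundamental groups of non-geometric graph manifolds.

These are HHGs [HRSS], and a group hyperbolic relative to HHGs is an HHG [BHS2, Theorem 9.1]. So the theorem applies to a finite-index normal subgroup of $\pi_1M$. Having a largest acylindrical action passes to finite extensions [Ba], and a largest action is universal by [Os, Theorem 1.4].
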